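\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=0.95in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cIbar}{\overline{\mathcal{I}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
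\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{The Generalized Rank Invariant:\\ Exact Conditions for M\"obius Invertibility and Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized rank invariant of a persistence module can often be encoded, through M\"obius inversion, as a generalized persistence diagram. Its restrictions are also complete invariants of certain interval-decomposable modules. Over infinite posets, the standard theorems of both kinds rest on sufficient conditions, such as finite presentability. We give necessary and sufficient ones.

\textbf{(1)} Over any poset, a pointwise finite-dimensional module has a generalized persistence diagram if and only if each point lies in only finitely many intervals that are maximal for their (positive) rank.
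\textbf{(2)} Among products of finitely many chains and a finite poset, we determine those over which \emph{every} module has a diagram. They include $\N^2$ and $\R\times[n]$, but not $\Q\times[2]$ or $\N\times[2]^2$. We solve the same problem for the ordinary rank invariant over all lattices. We also show that, with three or more parameters, a generic finitely presentable module has no diagram.
\textbf{(3)} We extend the completeness theorems of Clause--Kim--M\'emoli and Botnan--Oppermann--Oudot to a larger class of modules, and determine exactly when this class is maximal.
\end{abstract}

\section{Introduction}

A persistence module with finite-dimensional values over a totally ordered set is determined by its barcode \cite{CB,BCB}. With several parameters there is no such description \cite{CZ}, and one works with incomplete invariants. One of these is the \emph{generalized rank invariant} (GRI) of Kim and M\'emoli \cite{KM}. It assigns to each interval $I$ of the indexing poset $P$ the rank $\rk_M(I)$ of the map from the limit to the colimit of $M|_I$. When $P$ is finite, M\"obius inversion rewrites the GRI as a signed multiset of intervals, the \emph{generalized persistence diagram} (GPD).

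Clause, Kim and M\'emoli \cite{CKM} took up the case of infinite posets. They gave sufficient conditions for the GPD to exist, and found a $\Z^2$-module for which it does not. They showed that the GRI restricted to a collection $\cI$ of intervals is complete on sums of interval modules supported on members of $\cI$. They also studied the optimality of this statement under a finiteness hypothesis on $\cI$. In a recent sequel \cite{CKM26}, they show that finitely presentable $\R^d$-modules have a GPD for $d\le 2$, but need not have one for $d\ge3$.

These results leave three questions.
\begin{enumerate}[label={}]
\item \textbf{Question 1.} Exactly which modules have a GPD?
\item \textbf{Question 2.} Over which indexing posets does every module have one, with no hypothesis beyond finite-dimensional values?
\item \textbf{Question 3.} For an arbitrary domain $\cI$, how far does the completeness of the GRI over $\cI$ extend?
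\end{enumerate}

\subsection*{Contributions.}

\begin{enumerate}[label=\textbf{(\Roman*)},wide,labelindent=0pt]
\item Our results on \textbf{Questions 1 and 2} are as follows.
\begin{enumerate}[label=(\roman*)]
\item Over any poset, we characterize the modules that have a GPD and give a formula for it: see \textbf{Theorem \ref{thm:criterion}}. The only obstruction is a sequence of intervals through one point such that the rank drops whenever two of them are joined.
\item We answer Question 2 for all products of finitely many chains and a finite poset: see \textbf{Theorem \ref{thm:classification}} and Table \ref{table}. Besides finite posets and chains, exactly two families occur. One consists of products of two well-orders, and their opposites. The other consists of products of a chain without countable gaps and a poset whose Hasse diagram is a tree. In particular, the known result for finitely presentable $\R^2$-modules survives when all finiteness is dropped in one of the two parameters: see \textbf{Corollary \ref{cor:plane}}.
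\item For $d\ge3$, the finitely presentable $\R^d$-modules without a GPD contain an open dense set for the interleaving distance: see \textbf{Theorem \ref{thm:generic}}.
\item We determine the lattices over which every module has a signed barcode: see \textbf{Theorem \ref{thm:barcode}}. They include $\Z^d$ for all $d$. Existence of the signed barcode is marked as open in \cite[Table 1]{CKM}.
\end{enumerate}
\item Our results on \textbf{Question 3} hold for any poset and any collection $\cI$ of connected subsets.
\begin{enumerate}[label=(\roman*)]
\item The GRI over $\cI$ is complete on the modules that decompose over a closure $\cIbar$ of $\cI$. This closure can be strictly larger than the limit completion of \cite{BOO}. For collections closed under taking subintervals, containment in $\cIbar$ is also necessary: see \textbf{Theorem \ref{thm:complete}}.
\item The finitely generated intervals form the unique smallest collection of intervals to which the GRI of every module can be restricted without loss: see \textbf{Corollary \ref{cor:smallest}}.
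\item The completeness theorem is optimal exactly when M\"obius inversion is always possible: see \textbf{Theorem \ref{thm:optimal}}. Theorems \ref{thm:classification} and \ref{thm:barcode} therefore decide its optimality as well: see \textbf{Corollary \ref{cor:optimal}}.
\end{enumerate}
\end{enumerate}

\begin{table}[h]
\centering
\caption{Instances of Theorems \ref{thm:classification} and \ref{thm:barcode}. Here $[n]=\{1<\dots<n\}$.}\label{table}
\medskip
\begin{tabular}{|l|c|c|}
\hline
$P$ & GPD always exists & Signed barcode always exists\\ \hline
$\N^2$ & Yes & Yes\\
$\R\times[n]$, \ $\Z\times[n]$ & Yes & Yes\\
$\Q\times[2]$ & No & Yes\\
$\N\times[2]^2$, \ $\N^3$ & No & Yes\\
$\N\times\Z$, \ $\Z^d$ $(d\ge2)$ & No & Yes\\
$\R^d$ $(d\ge 2)$ & No & No\\ \hline
\end{tabular}
\end{table}

\subsubsection*{Related work.}
The description of persistence diagrams by M\"obius inversion is due to Patel \cite{Patel}. Botnan, Oppermann and Oudot \cite{BOO} introduced rank decompositions and signed barcodes. They proved uniqueness in general, existence under finiteness conditions, and the completeness theorem recalled in Section \ref{sec:known}.

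The closest works are \cite{CKM,CKM26}. The failure of the GPD over $\Z^2$ is due to \cite{CKM}, and Example \ref{ex:antichain} adapts that construction. The failure for finitely presentable $\R^d$-modules with $d\ge3$, which corrects an earlier claim, is due to \cite{CKM26}. That paper also shows that the GPD of such a module, when it exists, can be computed on the grid of a minimal presentation. We claim none of these facts.

The following are also related.
\begin{itemize}
\item Lemma \ref{lem:plane} is a form of the fence argument of Dey, Kim and M\'emoli \cite{DKM}. See \cite{BDL} for the role of initial and final subposets in general.
\item One step of Theorem \ref{thm:criterion} uses an argument of Erd\H{o}s and Tarski \cite{ET}. Proposition \ref{prop:wellorder} uses Higman's lemma \cite{Higman}. For $\N^2$, the consequence we draw from that lemma is a case of Maclagan's theorem \cite{Maclagan}.
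\item Kim, Kim and Lee \cite{KKL} show that GPDs can have super-polynomial size. Escolar and Kim \cite{EK} compare the discriminating power of such invariants in categories where direct sums are finite. Theorem \ref{thm:generic} is in the spirit of the genericity theorem of Bauer and Scoccola \cite{BS}.
\end{itemize}

\subsubsection*{Organization.}
Section \ref{sec:prelim} fixes notation. Sections \ref{sec:mobius} and \ref{sec:power} prove Contributions (I) and (II), respectively. Section \ref{sec:discussion} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

Section \ref{sec:rank} expresses the generalized rank as the rank of a pairing. Section \ref{sec:inv} recalls M\"obius invertibility and describes the domains that we use.

\subsection{Persistence modules and the generalized rank}\label{sec:rank}

Fix any field $k$. A \textbf{$P$-module} is a functor $M$ from a poset $P$ to finite-dimensional $k$-vector spaces, with structure maps $\varphi_M(p,q)$. Its pointwise dual $M^*$ is a $P^{\op}$-module. Every $P$-module is a direct sum of indecomposables with local endomorphism rings \cite[Theorem 1.1]{BCB}. This decomposition is unique by Azumaya's theorem.

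For $Q\subset P$, let $Q^\uparrow$ and $Q^\downarrow$ be the up-set and the down-set generated by $Q$, and let $\conv(Q):=Q^\uparrow\cap Q^\downarrow$. The set $Q$ is \textbf{convex} if $Q=\conv(Q)$. It is \textbf{connected} if it is nonempty and its comparability graph is connected. An \textbf{interval} is a convex connected subset. We write $\Con(P)\supset\Int(P)\supset\Seg(P)$ for the connected subsets, the intervals, and the segments $[p,q]$.

For convex $B$, let $k_B$ be the module equal to $k$ on $B$, with identity maps, and zero elsewhere. It is the direct sum of the indecomposable \textbf{interval modules} $k_J$, where $J$ runs over the components of $B$. For $\cJ\subset\Int(P)$, a module is \textbf{$\cJ$-decomposable} if it is a direct sum of modules $k_J$ with $J\in\cJ$.

A \textbf{section} of $M$ over $Q$ is a family of vectors $s_q\in M_q$, $q\in Q$, with $\varphi_M(q,q')s_q=s_{q'}$ whenever $q\le q'$. A \textbf{cosection} is a section $t$ of $M^*$. For $p\in Q$, let
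\[L_p(Q)\subset M_p\qquad\text{and}\qquad L_p^*(Q)\subset M_p^*\]
be the spaces of values at $p$ of the sections and of the cosections over $Q$.

Suppose that $Q$ is connected. Then $t_q(s_q)$ does not depend on $q$. The sections form $\varprojlim M|_Q$, and the cosections form the dual of $\varinjlim M|_Q$. Hence the \textbf{generalized rank} $\rk_M(Q)$, that is, the rank of $\varprojlim M|_Q\to\varinjlim M|_Q$, satisfies
\begin{equation}\label{eq:pairing}
\rk_M(Q)=\text{rank of the evaluation pairing } L_p^*(Q)\times L_p(Q)\to k .
\end{equation}
The \textbf{GRI over} $\cI\subset\Con(P)$ is the restriction of $\rk_M$ to $\cI$. For $\cI=\Seg(P)$ it is the ordinary rank invariant.

\begin{remark}\label{rem:basic} The following facts are immediate from this description.
\begin{enumerate}
\item If $f:Q'\to Q$ is an order-preserving map of connected posets and $N$ is a $Q$-module, then $\rk_{f^*N}(Q')\ge\rk_N(Q)$. In particular, $\rk_M$ reverses inclusions, and $\rk_M(Q)\le\dim M_p$ for $p\in Q$.
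\item $\rk_{M^*}=\rk_M$.
\item The rank is additive on direct sums. Also, $\rk_{k_B}(Q)$ is $1$ if $Q\subset B$ and $0$ otherwise.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:finite}
Let $p\in Q\in\Con(P)$. There is a finite connected $E$ with $p\in E\subset Q$ and $\rk_M(E)=\rk_M(Q)$.
\end{lemma}

\begin{proof}
Choose a finite $E_0$ with $p\in E_0\subset Q$ that minimizes $\dim L_p(E_0)$. Then $L_p(E)=L_p(E_0)$ for every finite $E$ between $E_0$ and $Q$. Let $v\in L_p(E_0)$. The sections over $Q$ with $s_p=v$ are the solutions of a system of linear equations, each in finitely many unknowns, and every finite subsystem is solvable. The right-hand sides therefore define a linear functional on the span of the left-hand sides. Any extension of it to the span of the unknowns is a solution. Thus $L_p(Q)=L_p(E_0)$.

Choose $E_1$ in the same way for $M^*$. By \eqref{eq:pairing}, any finite connected $E\subset Q$ containing $E_0\cup E_1$ works.
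\end{proof}

\subsection{M\"obius invertibility and hull systems}\label{sec:inv}

A function $\theta$ on a collection of subsets of $P$ is \textbf{pointwise finite} if each point lies in only finitely many members of its support.

\begin{definition}[cf.\ \cite{BOO,CKM}]
Let $\cI,\cJ\subset\Con(P)$. The GRI of $M$ over $\cI$ is \textbf{M\"obius invertible over} $\cJ$ if there is a pointwise finite $\theta:\cJ\to\Z$ with
\begin{equation}\label{eq:inv}
\rk_M(I)=\sum_{J\in\cJ,\ J\supset I}\theta(J)\qquad\text{for all }I\in\cI .
\end{equation}
When $\cI=\cJ=\Int(P)$, we call $\theta$ the \textbf{GPD} of $M$.
\end{definition}

Since singletons are intervals, $M$ has a GPD exactly when its Int-GRI is M\"obius invertible in the sense of \cite{CKM}.

If $P$ is a lattice, let $\Rec(P)$ be the set of \textbf{rectangles}, that is, nonempty convex sublattices. In a product of chains these are the products of intervals. A \textbf{signed barcode} is a solution of \eqref{eq:inv} with $\cI=\Seg(P)$ and $\cJ=\Rec(P)$. Rectangles other than segments must be allowed, as the barcodes of $\Z$-modules already show.

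\begin{definition}
A collection $\cD\subset\Con(P)$ is a \textbf{hull system} if it is closed under directed unions and every finite connected set $E$ lies in a smallest member $\langle E\rangle$ of $\cD$. The members $\langle E\rangle$ are called \textbf{finitely generated}.
\end{definition}

The examples to keep in mind are $\Con(P)$, then $\Int(P)$ with $\langle E\rangle=\conv(E)$, and $\Rec(P)$ with $\langle E\rangle=[\bigwedge E,\bigvee E]$.

In a hull system, every connected set $Q$ lies in a smallest member $\langle Q\rangle$, the directed union of the $\langle E\rangle$ with $E\subset Q$. For members $I,J$ with a common point, put $I\vee J:=\langle I\cup J\rangle$. It is finitely generated if $I$ and $J$ are. We record two further properties.
\begin{itemize}
\item Each component $K$ of an intersection of members is a member. Indeed, $\langle K\rangle$ is connected and lies in the intersection.
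\item By Lemma \ref{lem:finite}, the rank of a directed union of members is the minimum of their ranks.
\end{itemize}

\section{M\"obius invertibility over infinite posets}\label{sec:mobius}

Section \ref{sec:criterion} gives the general criterion. Section \ref{sec:positive} states the classification and proves its existence half, and Section \ref{sec:obstructions} proves the other half. Sections \ref{sec:generic} and \ref{sec:barcode} treat generic modules and signed barcodes.

\subsection{A necessary and sufficient condition}\label{sec:criterion}

\begin{definition}
Let $\cD$ be a hull system and let $M$ be a $P$-module.
\begin{enumerate}
\item A member $C\in\cD$ is \textbf{critical} if $\rk_M(C)>0$ and every member properly containing $C$ has smaller rank.
\item A \textbf{splitting sequence} is an infinite sequence $I_1,I_2,\ldots$ of members with a common point such that, for some integer $r\ge1$,
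\[\rk_M(I_n)\ge r>\rk_M(I_m\vee I_n)\qquad\text{for all }m\ne n.\]
\end{enumerate}
\end{definition}

\begin{theorem}[Criterion]\label{thm:criterion}
Let $P$ be any poset, $\cD$ a hull system, and $M$ a $P$-module. The following are equivalent.
\begin{enumerate}
\item The GRI of $M$ over $\cD$ is M\"obius invertible over $\cD$.
\item There is no splitting sequence.
\item There is no splitting sequence of finitely generated members.
\item Each point of $P$ lies in only finitely many critical members.
\end{enumerate}
In this case the unique solution of \eqref{eq:inv} is
\begin{equation}\label{eq:formula}
\theta(K)=\sum_{\cA}(-1)^{|\cA|+1}\min_{C\in\cA}\rk_M(C),
\end{equation}
where $\cA$ runs over the nonempty finite sets of critical members such that $K$ is a component of $\bigcap\cA$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Let $I_1,I_2,\ldots$ be members containing $p$. Only finitely many members of the support of $\theta$ contain $p$. Hence two terms $I_m,I_n$ with $m\ne n$ lie in exactly the same members of the support. So does $I_m\vee I_n$, and \eqref{eq:inv} gives $\rk_M(I_m\vee I_n)=\rk_M(I_n)$.

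(ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (iv). Fix $p$ and $r\ge 1$. Ranks of sets containing $p$ are at most $\dim M_p$, so it suffices to show that finitely many critical members of rank $r$ contain $p$. Let $\cS$ be the set of finitely generated members that contain $p$ and have rank at least $r$. Call $I,I'\in\cS$ \emph{compatible} if $I\vee I'\in\cS$. Incompatibility passes to larger members. By (iii), every pairwise incompatible subset of $\cS$ is finite.

Call $A\in\cS$ \emph{stable} if any two members of $\cS$ containing $A$ are compatible. Every $I\in\cS$ lies in a stable member. Otherwise, put $B_0=I$ and recursively choose incompatible $A_n,B_n\in\cS$ containing $B_{n-1}$. The $A_n$ are then pairwise incompatible, a contradiction.

Let $A_1,\ldots,A_l$ be a maximal pairwise incompatible set of stable members. Let $C_i$ be the union of the members of $\cS$ that contain $A_i$. This union is directed, so $C_i\in\cD$ and $\rk_M(C_i)\ge r$. Every $I\in\cS$ lies in a stable member, which is compatible with some $A_i$. Thus $I\subset C_i$ for some $i$.

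Now let $C\ni p$ be critical of rank $r$. If $C$ lay in no $C_i$, we could choose a finite connected $E\subset C$ containing $p$ and a point outside each $C_i$. Then $\langle E\rangle\in\cS$ would lie in no $C_i$, which is impossible. So $C\subset C_i$ for some $i$, and $C=C_i$ because $C$ is critical.

(iv) $\Rightarrow$ (i). The rank of a directed union is the minimum of the ranks. By Zorn's lemma, each $I\in\cD$ of positive rank therefore lies in a critical member of the same rank. Thus
\[\rk_M(I)=\max\{\rk_M(C): C\supset I\text{ is critical}\},\]
where the set of such $C$ is finite and $\max\emptyset=0$. Inclusion--exclusion rewrites this maximum as $\sum_{\cA}(-1)^{|\cA|+1}\min_{C\in\cA}\rk_M(C)$, summed over the nonempty sets $\cA$ of critical members with $I\subset\bigcap\cA$. For each such $\cA$, exactly one component of $\bigcap\cA$ contains $I$. So \eqref{eq:formula} solves \eqref{eq:inv}, and it is pointwise finite by (iv).

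Finally, if two solutions differed, the support of their difference would have a maximal member, by pointwise finiteness. Evaluating \eqref{eq:inv} at that member gives a contradiction.
\end{proof}

Until Section \ref{sec:barcode} we take $\cD=\Int(P)$, so that $I\vee J=\conv(I\cup J)$.

\subsection{Posets over which every module has a diagram}\label{sec:positive}

A \textbf{countable gap} in a chain $T$ consists of sequences $s_1<s_2<\cdots$ and $t_1>t_2>\cdots$, with $s_m<t_n$ for all $m,n$, such that no $c\in T$ satisfies $s_n\le c\le t_n$ for all $n$. The chains $\R$ and $\Z$ and all well-orders have no countable gap, while $\Q$ has one. Trees and cycles in a Hasse diagram refer to the underlying undirected graph. We write $f\lessdot g$ when $g$ covers $f$.

\begin{theorem}[Classification]\label{thm:classification}
Let $P=T_1\times\dots\times T_d\times F$, where $d\ge0$, the $T_i$ are infinite chains, and $F$ is a finite connected poset. Every $P$-module has a GPD if and only if one of the following holds.
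\begin{enumerate}[label=(\alph*)]
\item $d=0$.
\item $d=1$ and $|F|=1$.
\item $d=1$, the Hasse diagram of $F$ is a tree, and $T_1$ has no countable gap.
\item $d=2$, $|F|=1$, and either $T_1,T_2$ are both well-ordered or $T_1^{\op},T_2^{\op}$ are both well-ordered.
\end{enumerate}
\end{theorem}

Finite chains are absorbed in $F$, so this covers every finite product of chains. Connectedness of $F$ is no restriction, since components can be treated separately. We begin with case (d).

\begin{lemma}\label{lem:plane}
Let $\pi:X'\times Y'\to X\times Y$ be a product of order-preserving maps of chains. Let $N$ be an $X\times Y$-module and let $I\in\Int(X'\times Y')$. Every section of $\pi^*N$ over $I$ is the pullback of a section of $N$ over $\pi(I)^\uparrow$. Dually, every cosection is the pullback of a cosection over $\pi(I)^\downarrow$.
\end{lemma}

\begin{proof}
Let $u\in\pi(I)^\uparrow$. We claim that $I_u:=\{q\in I:\pi(q)\le u\}$ is connected. Let $q,q'\in I_u$, and send $z\in I$ to the coordinatewise median $m(z)$ of $q,q',z$. This map preserves order, fixes $q$ and $q'$, and satisfies $\pi(m(z))\le u$.

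In each coordinate, $m(z)$ is greater than or equal to at least two of the three points. As there are only two coordinates, $m(z)$ lies above one of $q,q',z$. Likewise it lies below one of them, so $m(z)\in I$ by convexity. Hence $m$ carries a path from $q$ to $q'$ in $I$ to a path in $I_u$, which proves the claim.

Given a section $s$, the vector $\varphi_N(\pi(q),u)s_q$ is therefore independent of $q\in I_u$. These vectors form the required section.
\end{proof}

\begin{proposition}\label{prop:wellorder}
If $X$ and $Y$ are well-ordered, then every $X\times Y$-module has a GPD.
\end{proposition}

\begin{proof}
Recall that a quasi-order is a \emph{well-quasi-order} if every infinite sequence has a non-decreasing infinite subsequence. A product of two well-quasi-orders is again one. By Higman's lemma \cite{Higman}, so is the set of finite subsets of a well-quasi-order, where $A\preceq A'$ means that each element of $A$ is below some element of $A'$.

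The down-sets of $X$ are well-ordered by inclusion, and so are those of $Y$. Let $D$ be a down-set of $X\times Y$. Its slices $D_x\subset Y$ are non-increasing in $x$, so they take finitely many values. Thus $D$ is a finite union of products of down-sets. By Higman's lemma, the down-sets of $X\times Y$ are well-quasi-ordered by inclusion.

Let $M$ be a module and let $I_1,I_2,\ldots$ be intervals containing $p$. After passing to a subsequence, we may assume that $I_m^\downarrow\subset I_n^\downarrow$ and, by taking complements, that $I_m^\uparrow\supset I_n^\uparrow$ for $m<n$. Lemma \ref{lem:plane} with $\pi=\mathrm{id}$ gives $L_p(I)=L_p(I^\uparrow)$ and $L^*_p(I)=L^*_p(I^\downarrow)$ for every interval $I\ni p$. Hence, for $m<n$,
\[L_p(I_m\vee I_n)=L_p(I_m)\qquad\text{and}\qquad L_p^*(I_m\vee I_n)=L_p^*(I_n).\]
The subspaces $L_p^*(I_n)$ decrease with $n$, so they are eventually constant. By \eqref{eq:pairing}, $\rk_M(I_m\vee I_n)=\rk_M(I_m)$ for large $m<n$. So there is no splitting sequence, and Theorem \ref{thm:criterion} applies.
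\end{proof}

In case (c), some endpoints of the intervals may move up while others move down, so that the sets $I_n^\uparrow$ have no nested subsequence. We separate the two kinds of endpoints by finitely many fixed points.

\begin{proposition}\label{prop:tree}
Let $T$ be a chain with no countable gap, and let $F$ be a finite poset whose Hasse diagram is a tree. Then every $T\times F$-module has a GPD.
\end{proposition}

\begin{proof}
Let $M$ be a module.

\emph{Step 1: intervals and their sections.}
Let $I$ be a finitely generated interval. Let $S\subset F$ be its projection. For $f\in S$, the fiber $\{x:(x,f)\in I\}$ is a segment $[a^f,b^f]$. By convexity, the order of $I$ is generated by the relations within fibers and the relations $(x,f)\le(x,g)$ in $I$ with $f\lessdot g$.

Since $I$ is connected and the Hasse diagram is a tree, $S$ spans a subtree, and the fibers over the two ends of each edge $f\lessdot g$ of $S$ overlap. Convexity then gives $a^g\le a^f\le b^g\le b^f$. A section over $I$ therefore amounts to vectors $v_f\in M_{(a^f,f)}$, $f\in S$, such that for each edge $f\lessdot g$ of $S$,
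\begin{equation}\label{eq:edge}
v_f\text{ and }v_g\text{ have the same image in }M_{(a^f,g)}.
\end{equation}

Suppose that two such intervals have a common point and the same projection $S$. Then their join has projection $S$, and its fibers are obtained by taking the smaller $a^f$ and the larger $b^f$. Indeed, this set lies in the join. It is convex because saturated chains between elements of $S$ stay in $S$, and both endpoints are non-increasing along them.

\emph{Step 2: fixed points.}
Let $I_1,I_2,\ldots$ be finitely generated intervals containing $p=(x_0,f_0)$. After passing to a subsequence, all have the same projection $S$, and each sequence $(a_n^f)_n$ is monotone. Call $f$ \emph{rising} if this sequence is non-decreasing, and \emph{falling} otherwise. Call an edge \emph{mixed} if it joins a rising element and a falling element.

For each mixed edge $e=(f\lessdot g)$, there is $c_e\in T$ with
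\[a_n^g\le c_e\le a_n^f\qquad\text{for all }n.\]
If $f$ is rising and $g$ is falling, take $c_e=a_1^f$. In the other case $a_m^g\le a_n^f$ for all $m,n$. Then $c_e$ exists either because one of the two sequences is eventually constant, or because $T$ has no countable gap.

\emph{Step 3: stabilization.}
Let $a=(a^f)$ be the left endpoints of some $I_m\vee I_n$, where $m=n$ is allowed. For a mixed edge $e=(f\lessdot g)$, condition \eqref{eq:edge} holds exactly when some $w_e\in M_{(c_e,g)}$ satisfies the two conditions
\begin{equation}\label{eq:half}
v_g\text{ maps to }w_e;\qquad v_f\text{ and }w_e\text{ have the same image in }M_{(a^f,g)}.
\end{equation}
The value of the section at $p$ is the vector $w_p$ determined by the condition
\begin{equation}\label{eq:value}
v_{f_0}\text{ maps to }w_p\in M_p.
\end{equation}
We view $w=(w_p,(w_e)_e)$ as an element of the fixed finite-dimensional space $W=M_p\oplus\bigoplus_e M_{(c_e,g)}$.

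Deleting the mixed edges cuts $S$ into subtrees $S_1,\ldots,S_l$. Consider condition \eqref{eq:edge} for the unmixed edges, the two conditions \eqref{eq:half} for the mixed edges, and condition \eqref{eq:value}. Each of them involves the $v_f$ and $a^f$ of a single subtree. Let $\Lambda_j(a)\subset W$ be the subspace of those $w$ for which the conditions belonging to $S_j$ have a solution $(v_f)_{f\in S_j}$. Then $L_p(I_m\vee I_n)$ is the projection of $\bigcap_j\Lambda_j(a)$ to $M_p$.

The space $\Lambda_j(a)$ depends only on $a|_{S_j}$. It can only grow when these endpoints increase, because a solution can be pushed forward along the structure maps. The elements of $S_j$ are all rising or all falling. Hence $\Lambda_j(a_n)$ is monotone in $n$, and so it is eventually constant. For the same reason, the left endpoints of $I_m\vee I_n$ on $S_j$ are those of $I_m$ or those of $I_n$. It follows that $L_p(I_m\vee I_n)$ is the same for all large $m,n$.

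The hypotheses are self-dual. Along a further subsequence, $L_p^*(I_m\vee I_n)$ is therefore constant as well. By \eqref{eq:pairing}, $\rk_M(I_m\vee I_n)=\rk_M(I_n)$ for all large $m,n$ in that subsequence. Theorem \ref{thm:criterion} completes the proof.
\end{proof}

\begin{corollary}\label{cor:plane}
Let $M$ be an $\R^2$-module. Suppose that $\R$ can be cut into finitely many intervals so that $\varphi_M((x,y),(x,y'))$ is an isomorphism for all $x$ whenever $y\le y'$ lie in the same piece. Then $M$ has a GPD.
\end{corollary}

\begin{proof}
We have $M\cong\pi^*N$, where $\pi:\R^2\to\R\times[n]$ collapses the pieces. By Lemma \ref{lem:plane} and Remark \ref{rem:basic} (i), $\rk_M(I)=\rk_N(\conv\,\pi(I))$ for each interval $I$. For an interval $K$ of $\R\times[n]$, the set $\pi^{-1}(K)$ is an interval, and it contains $I$ exactly when $K$ contains $\conv\,\pi(I)$. Proposition \ref{prop:tree} gives a GPD of $N$. Transporting it along $K\mapsto\pi^{-1}(K)$ gives a GPD of $M$.
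\end{proof}

\subsection{Three obstructions}\label{sec:obstructions}

Call a poset $Q$ a \textbf{minor} of $P$ if there are a convex $B\subset P$ and order-preserving maps $\pi:B\to Q$ and $\sigma:Q\to B$ such that $\pi\sigma=\mathrm{id}$ and $\pi$ has connected fibers. Convex subposets are minors, and a product of minors is a minor of the product.

\begin{lemma}\label{lem:minor}
If $Q$ is a minor of $P$ and some $Q$-module has no GPD, then some $P$-module has no GPD.
\end{lemma}

\begin{proof}
Let $(I_n)$ be a splitting sequence for a $Q$-module $N$. Let $M$ be $\pi^*N$, extended by zero outside $B$. The sets $J_n=\pi^{-1}(I_n)$ are convex and have a common point. They are connected, since each fiber is connected and meets the connected set $\sigma(I_n)$. Moreover, $\sigma^*M=N$, and $\sigma$ maps $I_m\vee I_n$ into $J_m\vee J_n$. Remark \ref{rem:basic} (i) gives
\[\rk_M(J_n)\ge\rk_N(I_n)\qquad\text{and}\qquad\rk_M(J_m\vee J_n)\le\rk_N(I_m\vee I_n).\]
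So $(J_n)$ is a splitting sequence for $M$.
\end{proof}

In each of the next three examples we construct a module $N$ and intervals $I_n$ with a common point such that
\begin{equation}\label{eq:split}
\rk_N(I_n)\ge1\qquad\text{and}\qquad\rk_N(I_m\cup I_n)=0\quad\text{for }m<n.
\end{equation}
By Theorem \ref{thm:criterion}, such a module has no GPD.

\begin{example}[An infinite antichain; cf.\ {\cite[Section 3.3]{CKM}}]\label{ex:antichain}
Identify $\N\times\N^{\op}$ with $\{(x,y)\in\Z^2:x\ge0\ge y\}$. For $i\ge0$, put $p_i=(i,-i)$ and $q_i=(i+1,-i)$. Let $N$ be $k$ where $x+y<0$, $k^2$ at each $p_i$, $k$ at each $q_i$, and zero elsewhere. Maps between copies of $k$ are identities, and maps $k\to k^2$ are the diagonal. The map $p_i\to q_i$ is the first projection, and $p_{i+1}\to q_i$ is the second. Let
\[I_n=\{x+y\le0\}\cup\{q_0,q_2,\ldots,q_{2n-2}\}\cup\{q_{2n+1}\}.\]
This is a down-set of a lattice, hence an interval, and it contains $p_0$.

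The vectors $1\in k$ and $(1,1)\in k^2$ form a section over $I_n$. Each $p_i$ lies below at most one $q_j\in I_n$. Take the corresponding projection at $p_i$ (either one, if there is no such $q_j$) and the identity functional at all other points. This is a cosection, and it pairs with the section to give $1$.

For $m<n$, the set $I_m\cup I_n$ contains $q_{2m}>p_{2m+1}<q_{2m+1}$. The restriction of $N$ to these points consists of the two projections $k\leftarrow k^2\to k$, and has rank $0$.
\end{example}

\begin{example}[A countable gap]\label{ex:gap}
Let $\G$ be the chain $s_1<s_2<\cdots<t_2<t_1$. Define $N$ on $\G\times[2]$ as follows. At $(s_n,2)$ and at $(t_n,2)$, it is $k^n$ with basis $e_1,\ldots,e_n$. Each structure map from a point of the second row to either of these points sends $e_i$ to $e_{\min(i,n)}$. At $(s_n,1)$ it is $0$. At $(t_n,1)$ it is $k$, with identity maps along the first row, and $1$ maps to $e_n$ at $(t_n,2)$. All squares commute.

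Let $I_n$ be the up-set generated by $(s_n,2)$ and $(t_n,1)$. It has the maximum $(t_1,2)$. The vectors $e_n$ at $(s_n,2)$ and $1$ at $(t_n,1)$ agree at $(t_n,2)$. They generate a section that is nonzero at the maximum, so $\rk_N(I_n)\ge1$.

For $m<n$, the set $I_m\cup I_n$ contains $(s_m,2)<(t_n,2)>(t_n,1)$. The two images in $k^n$ are spanned by $e_1,\ldots,e_m$ and by $e_n$. They meet in $0$, so the rank is $0$.
\end{example}

\begin{example}[A cycle]\label{ex:cycle}
Let $F$ be a finite poset whose Hasse diagram has a cycle. We show that some $\N\times F$-module has no GPD. By Lemma \ref{lem:minor}, we may replace $F$ by a convex subposet. We first arrange that $F$ is connected and has an edge $a\lessdot c$ lying on a cycle such that
\begin{equation}\label{eq:dagger}
f\le a\ \text{ and }\ f\le f'<c\quad\Longrightarrow\quad f'\le a.
\end{equation}
If no two elements are joined by two different saturated chains, any edge on a cycle satisfies \eqref{eq:dagger}, and we keep its component. Otherwise, replace $F$ by a minimal segment $[a,t]$ whose ends are joined by two saturated chains. By minimality their second elements differ, and we let $c$ be one of them.

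Define
\[N_{(x,f)}=\begin{cases}0,& x=0\text{ and }f\le a,\\ k^2,& x\ge1\text{ and }f=c,\\ k,&\text{otherwise.}\end{cases}\]
Maps between equal spaces are identities, and maps $k^2\to k$ add the coordinates. A map $k\to k^2$ with source $(x,f)$ sends $1$ to $e_1$ if $f\le a$, and to $e_2$ otherwise. Functoriality is clear except for composites $k\to k\to k^2$, where it follows from \eqref{eq:dagger}.

Let $I_n=\{(x,f):u(f)\le x\le w(f)\}$, where
\[u(f)=\begin{cases}n+1,&f\le a,\\0,&\text{otherwise,}\end{cases}\qquad w(f)=\begin{cases}n,&f\ge c,\\ n+1,&\text{otherwise.}\end{cases}\]
Both functions reverse order, so $I_n$ is convex. Its fibers are nonempty. The fibers over an edge $f\lessdot g$ overlap unless $f\le a$ and $c\le g$, that is, unless the edge is $a\lessdot c$. This edge lies on a cycle, so $I_n$ is connected. It contains $(0,c)$.

No point of $I_n$ over an element $f\le a$ lies below a point of $I_n$ over $c$. Hence the vectors $1\in k$ and $e_2\in k^2$ form a section over $I_n$. The sum of coordinates is a cosection, and it pairs with this section to give $1$.

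For $m<n$, the set $I_m\cup I_n$ contains $(m+1,a)<(m+1,c)>(0,c)$. The two images in $k^2$ are $ke_1$ and $ke_2$, so the rank is $0$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Case (a) is M\"obius inversion on the finite poset $\Int(F)$. In case (b) every module is interval-decomposable \cite{BCB}. Case (c) is Proposition \ref{prop:tree}. Case (d) is Proposition \ref{prop:wellorder}, together with duality (Remark \ref{rem:basic} (ii)).

For the converse, we list some minors. A point is a minor of every nonempty poset, and $[2]$ is a minor of every infinite chain. It is also a minor of $F$ when $|F|\ge2$, since an edge is convex. A chain containing a strictly increasing sequence has the minor $\N$: round the convex hull of the sequence down to its terms. Dually, a strictly decreasing sequence gives the minor $\N^{\op}$. A chain with a countable gap has the minor $\G$. Indeed, each point of $[s_1,t_1]$ lies below some $s_n$ or above some $t_n$. We round it down to a term $s_i$ in the first case, and up to a term $t_i$ in the second.

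Now suppose that (a)--(d) all fail.
\begin{itemize}
\item If $d\ge3$, or if $d=2$ and $|F|\ge2$, then $\N\times[2]^2$ or its opposite is a minor of $P$. Use Example \ref{ex:cycle}.
\item If $d=2$ and $|F|=1$, then the failure of (d) means that one of the two infinite chains has a strictly increasing sequence and the other a strictly decreasing one. So $\N\times\N^{\op}$ is a minor. Use Example \ref{ex:antichain}.
\item If $d=1$ and the Hasse diagram of $F$ has a cycle, then $\N\times F$ or $(\N\times F^{\op})^{\op}$ is a minor. Use Example \ref{ex:cycle}.
\item Otherwise $d=1$, $|F|\ge2$, and $T_1$ has a countable gap. Then $\G\times[2]$ is a minor. Use Example \ref{ex:gap}.
\end{itemize}
In each case, Lemma \ref{lem:minor} and duality give a $P$-module without a GPD.
\end{proof}

\subsection{Generic failure with three or more parameters}\label{sec:generic}

By \cite{CKM26}, a finitely presentable $\R^d$-module with $d\ge3$ can fail to have a GPD. We show that this is the typical situation. Write $\mathbf 1=(1,\ldots,1)$. Two $\R^d$-modules are \textbf{$\epsilon$-interleaved} if each maps to the shift of the other by $\epsilon\mathbf 1$, and both composites are the structure maps along $2\epsilon\mathbf 1$.

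\begin{theorem}\label{thm:generic}
Let $d\ge3$ and $\delta>0$. Every finitely presentable $\R^d$-module $M$ is $\delta$-interleaved with a finitely presentable module $M_1$ such that no module $(\delta/5)$-interleaved with $M_1$ has a GPD. Hence the finitely presentable modules without a GPD contain an open dense set for the interleaving distance.
\end{theorem}

\begin{proof}
Take $N$ and $I_n$ from Example \ref{ex:cycle} with $F=\{0,1\}^2$. Let
\[B=[0,\infty)\times[0,2\delta)^2\times[0,\delta)^{d-3},\qquad \pi(x)=(\lfloor x_1/\delta\rfloor,\lfloor x_2/\delta\rfloor,\lfloor x_3/\delta\rfloor).\]
The fibers of $\pi:B\to\N\times F$ are cubes of side $\delta$. Let $\sigma(q)$ be the center of $\pi^{-1}(q)$.

Let $R$ be $\pi^*N$, extended by zero. It vanishes outside the positive orthant and is constant on the half-open cells of a finite grid, so it is finitely presentable. Its structure maps along $2\delta\mathbf 1$ vanish. The support of $M$ is bounded below, so after a translation we may assume that it misses $B$. Then $M_1:=M\oplus R$ is $\delta$-interleaved with $M$.

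Let $\epsilon=\delta/5$, and let $M'$ be $\epsilon$-interleaved with $M_1$. For connected $Q$, the set $Q^+:=Q\cup(Q-\epsilon\mathbf 1)\cup(Q+\epsilon\mathbf 1)$ is connected. As in the stability theorem of \cite{CKM},
\begin{equation}\label{eq:stable}
\rk_{M_1}(Q^+)\le\rk_{M'}(Q)\qquad\text{and}\qquad\rk_{M'}(Q^+)\le\rk_{M_1}(Q).
\end{equation}
Indeed, let $\alpha$ and $\beta$ be the interleaving maps out of $M_1$ and $M'$, respectively. A section $s$ and a cosection $t$ of $M_1$ over $Q^+$ give a section $\alpha(s_{q-\epsilon\mathbf 1})$ and a cosection $t_{q+\epsilon\mathbf 1}\circ\beta$ of $M'$ over $Q$, with the same pairing. The second inequality is symmetric.

Let $J_n=\conv(\sigma(I_n)^+)$. These intervals have a common point. Since $2\epsilon<\delta/2$ and $\pi^{-1}(I_n)$ is convex, $J_n^+\subset\pi^{-1}(I_n)$. Also, $J_m\vee J_n$ contains $\sigma(I_m\cup I_n)^+$. By \eqref{eq:stable}, Remark \ref{rem:basic} (i) and \eqref{eq:split},
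\[\rk_{M'}(J_n)\ge\rk_N(I_n)\ge1\qquad\text{and}\qquad\rk_{M'}(J_m\vee J_n)\le\rk_N(I_m\cup I_n)=0\quad(m<n).\]
Thus $(J_n)$ is a splitting sequence for $M'$.
\end{proof}

\subsection{Signed barcodes}\label{sec:barcode}

\begin{theorem}\label{thm:barcode}
Let $P$ be a lattice. Every $P$-module has a signed barcode if and only if no infinite antichain of $P$ has an upper bound or a lower bound. In particular, every $\Z^d$-module has a signed barcode.
\end{theorem}

\begin{proof}
We apply Theorem \ref{thm:criterion} to $\cD=\Rec(P)$, whose finitely generated members are the segments.

Assume the antichain condition, and let $[s_n,t_n]$ be segments containing $p$. By Ramsey's theorem, we may pass to a subsequence in which $(s_n)$ and $(t_n)$ are both monotone. The subspaces $\operatorname{im}\varphi_M(s_n,p)$ and $\ker\varphi_M(p,t_n)$ of $M_p$ are then eventually constant. The join of two of the segments is $[s_m\wedge s_n,\,t_m\vee t_n]$. Its left end is $s_m$ or $s_n$, and its right end is $t_m$ or $t_n$. The rank over a segment containing $p$ depends only on the corresponding image and kernel. So for large $m,n$, the join has the same rank as $[s_n,t_n]$, and there is no splitting sequence.

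Conversely, let $t_1,t_2,\ldots$ be an infinite antichain with lower bound $p$; the other case is dual. Let $J=\bigcup_n[p,t_n]$. The module $k_J$ has rank $1$ on each $[p,t_n]$, and rank $0$ on $[p,t_m\vee t_n]$ for $m\neq n$. The proof of (i) $\Rightarrow$ (ii) in Theorem \ref{thm:criterion} uses \eqref{eq:inv} only on these segments. So $k_J$ has no signed barcode.

Finally, a bounded antichain in $\Z^d$ lies in a translate of $\N^d$ or of $-\N^d$. It is finite by Dickson's lemma.
\end{proof}

\section{Discriminating power of a restricted invariant}\label{sec:power}

Section \ref{sec:known} recalls the existing completeness results. Section \ref{sec:complete} extends them, and Section \ref{sec:optimal} determines when the extension is optimal.

\subsection{Known results}\label{sec:known}

Let $\cI\subset\Int(P)$. The completeness theorem of \cite[Section 4.2]{CKM} says that the GRI over $\cI$ distinguishes $\cI$-decomposable modules. By \cite{BOO}, as restated in \cite[Section 4.1]{CKM}, it even distinguishes $\widehat{\cI}$-decomposable modules. Here the \emph{limit completion} $\widehat{\cI}$ consists of the unions of nested families in $\cI$. The result of \cite{BOO} also allows infinite-dimensional spaces, which we do not consider. The optimality theorem of \cite[Section 4.2]{CKM} concerns collections in which each member lies in only finitely many others.

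\subsection{The extent of completeness}\label{sec:complete}

\begin{definition}
For $\cI\subset\Con(P)$, let $\cIbar$ be the set of intervals $J$ with the following property: for every finite $E\subset J$, there is $I\in\cI$ with $E\subset\conv(I)\subset J$.
\end{definition}

If $\cI\subset\Int(P)$, then $\cI\subset\widehat{\cI}\subset\cIbar$.

\begin{example}\label{ex:closure}
The second inclusion can be strict.
\begin{enumerate}
\item Let $\cI$ be the set of finitely generated intervals of $\R^2$. Then $\cIbar=\Int(\R^2)$. On the other hand, a nested union of members of $\cI$ has only countably many minimal points, because a nested union of finite sets is countable. So the half-plane $\{x+y\ge0\}$ is not in $\widehat{\cI}$.
\item Let $J=\{x+y\ge0\}\subset\Z^2$ and $\cI=\{J\setminus\{(n,-n)\}:n\in\Z\}$. No member of $\cI$ contains another, so $\widehat{\cI}=\cI$. But $J\in\cIbar$.
\end{enumerate}
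\end{example}

\begin{lemma}\label{lem:independent}
Let $A$ be an abelian group, and let $\theta:\cIbar\to A$ be pointwise finite. If $\sum_{J\supset I}\theta(J)=0$ for all $I\in\cI$, then $\theta=0$.
\end{lemma}

\begin{proof}
Suppose that some member of the support contains a point $p$. List the members of the support containing $p$ as $J_0,\ldots,J_l$, with $J_0$ maximal. For $i\ge1$, choose $q_i\in J_0\setminus J_i$. There is $I\in\cI$ with $\{p,q_1,\ldots,q_l\}\subset\conv(I)\subset J_0$. An interval containing $I$ contains $\conv(I)$, so $J_0$ is the only member of the support containing $I$. Hence $\theta(J_0)=0$, a contradiction.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Let $P$ be any poset and let $\cI\subset\Con(P)$.
\begin{enumerate}
\item The GRI over $\cI$ is a complete invariant of $\cIbar$-decomposable modules.
\item Let $\cJ\subset\Int(P)$ be closed under taking subintervals. The GRI over $\cI$ is a complete invariant of $\cJ$-decomposable modules if and only if $\cJ\subset\cIbar$.
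\end{enumerate}
\end{theorem}

\begin{proof}
For (i), take two such modules with the same GRI over $\cI$. By Remark \ref{rem:basic} (iii), Lemma \ref{lem:independent} applies to the difference of their multiplicity functions.

For (ii), it remains to treat the case where some $J\in\cJ$ is not in $\cIbar$. Choose a nonempty finite $E\subset J$ such that no $I\in\cI$ satisfies $E\subset\conv(I)\subset J$. List the sets $J\setminus q^\uparrow$ and $J\setminus q^\downarrow$, for $q\in E$, as $B_1,\ldots,B_l$. They are proper convex subsets of $J$. If $I\in\cI$ lies in $J$, then some $q\in E$ is not in $\conv(I)$. So $I$ misses $q^\uparrow$ or $q^\downarrow$, and therefore lies in some $B_i$.

For $S\subset[l]$, put $B_S=J\cap\bigcap_{i\in S}B_i$. For every $I\in\cI$,
\[\sum_{S\subset[l]}(-1)^{|S|}\,\rk_{k_{B_S}}(I)=\rk_{k_J}(I)\prod_{i=1}^l\bigl(1-\rk_{k_{B_i}}(I)\bigr)=0.\]
Thus $\bigoplus_{|S|\text{ even}}k_{B_S}$ and $\bigoplus_{|S|\text{ odd}}k_{B_S}$ have the same GRI over $\cI$. Both are $\cJ$-decomposable, and only the first has $k_J$ as a summand.
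\end{proof}

\begin{corollary}\label{cor:smallest}
For $\cI\subset\Int(P)$, the following are equivalent.
\begin{enumerate}
\item The GRI over $\cI$ determines the GRI over $\Int(P)$, for all $P$-modules.
\item The GRI over $\cI$ is a complete invariant of all interval-decomposable modules.
\item $\cI$ contains every finitely generated interval.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:complete} (i), applied to $\Int(P)$, gives (i) $\Rightarrow$ (ii). If (ii) holds, then $\cIbar=\Int(P)$ by Theorem \ref{thm:complete} (ii). For finite connected $E$, some $I\in\cI$ then satisfies $E\subset I\subset\conv(E)$, so $I=\conv(E)$. This gives (iii). Finally, by Lemma \ref{lem:finite}, the rank of an interval is the least rank of a finitely generated subinterval. So (iii) implies (i).
\end{proof}

\subsection{Optimality}\label{sec:optimal}

\begin{theorem}[Optimality]\label{thm:optimal}
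Let $\cI\subset\Con(P)$. Let $M$ be an indecomposable module that is not isomorphic to any $k_J$ with $J\in\cIbar$. The following are equivalent.
\begin{enumerate}
\item The GRI over $\cI$ is not complete on the modules whose indecomposable summands are among $M$ and the $k_J$ with $J\in\cIbar$.
\item The GRI of $M$ over $\cI$ is M\"obius invertible over $\cIbar$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (ii), and let $\theta$ solve \eqref{eq:inv}. As in \cite{CKM}, consider
\[\bigoplus_{\theta(J)>0}k_J^{\,\theta(J)}\qquad\text{and}\qquad M\oplus\bigoplus_{\theta(J)<0}k_J^{\,-\theta(J)}.\]
These are $P$-modules because $\theta$ is pointwise finite. They have the same GRI over $\cI$, and only the second has $M$ as a summand.

Assume (i), and take two non-isomorphic modules in the class with the same GRI over $\cI$. The multiplicities of $M$ in them are finite. By Theorem \ref{thm:complete} (i), these multiplicities differ, say by $n\ge1$. So there is a pointwise finite $\theta:\cIbar\to\Z$ with $n\cdot\rk_M(I)=\sum_{J\supset I}\theta(J)$ for all $I\in\cI$. Lemma \ref{lem:independent} with $A=\Z/n\Z$ shows that $n$ divides every value of $\theta$. Then $\theta/n$ solves \eqref{eq:inv}.
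\end{proof}

Call a family of indecomposables \textbf{maximal} for an invariant if the invariant is complete on their direct sums, but is no longer complete once any other indecomposable is added.

\begin{corollary}\label{cor:optimal}
\begin{enumerate}
\item The interval modules are maximal for the GRI over $\Int(P)$ if and only if every $P$-module has a GPD. For $P$ as in Theorem \ref{thm:classification}, this happens exactly in cases (a)--(d).
\item Over a lattice, the rectangle modules are maximal for the rank invariant if and only if no infinite antichain has an upper or a lower bound. Thus they are maximal over $\Z^d$, and not over $\R^d$ for $d\ge2$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\overline{\Int(P)}=\Int(P)$ and, in a lattice, $\overline{\Seg(P)}=\Rec(P)$. By Theorem \ref{thm:optimal}, maximality means that every indecomposable has a GPD, or a signed barcode, respectively. In the second case, the module has no splitting sequence of segments, so Theorem \ref{thm:criterion} applies with $\cD=\Rec(P)$.

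By \eqref{eq:formula}, the diagram of a module is supported on subsets of the support of that module. The sum of the diagrams of the indecomposable summands of any module is therefore pointwise finite, and it is a diagram of that module. Now apply Theorems \ref{thm:classification} and \ref{thm:barcode}.
\end{proof}

\begin{remark}
Suppose that each point lies in only finitely many members of $\cI\subset\Int(P)$. Then $\cIbar=\cI$, and classical M\"obius inversion always applies. So Theorem \ref{thm:optimal} gives the conclusion of the optimality theorem of \cite{CKM}. Under the weaker hypothesis used there, the modules constructed in its proof can have infinite-dimensional values. Example \ref{ex:closure} (ii) shows that the conclusion can then fail among modules with finite-dimensional values.
\end{remark}

\section{Discussion}\label{sec:discussion}

Questions 1 and 3 have been answered over arbitrary posets. For the GPD, Question 2 has been answered for products of finitely many chains and a finite poset. The following problems are not solved here.

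\begin{itemize}
\item We do not classify \emph{all} posets over which every module has a GPD. Unlike Theorem \ref{thm:classification}, such a classification must depend on the field. Let $P$ consist of a point $p$ below an infinite antichain. Over an infinite field, take $M_p=k^2$ and quotients by distinct lines; this gives a splitting sequence. Over a finite field there is none, because $M_p^*$ has finitely many subspaces, and $L_p^*(I\vee J)=L_p^*(I)\cap L_p^*(J)$ and $L_p(I)=M_p$ for intervals containing $p$.
\item For $d\ge3$, Theorem \ref{thm:criterion} characterizes the finitely presentable $\R^d$-modules that have a GPD, but it is not a finite test. We do not know whether the property can be decided from a presentation.
\item Theorem \ref{thm:criterion} also applies to $\Con(P)$. The analogue of Theorem \ref{thm:classification} for that domain remains open.
\end{itemize}

\end{document}
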